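\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newfont{\wncyr}{wncyr10 at 12pt}
\newcommand{\Sha}{\mbox{\wncyr Sh}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\CT}{{\operatorname{CT}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Fbar}{{\overline F}}
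\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\longrightarrow}

\newenvironment{ProofOf}[1]{\par\medskip\noindent{\em Proof of #1.}}%
                        {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\title[Norm equations]{On norm equations and the Cassels-Tate pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $n$ the Cassels-Tate pairing on the $n$-Selmer
group of an elliptic curve, over a number field containing $\mu_n$, is
given by a universal formula in Hilbert symbols, once some norm
equations over the ground field have been solved. For $n=2$ Fisher gave
a formula with no equations to solve. We prove that this is impossible
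for all $n \ge 3$. For any abelian variety over any number field, we
reduce the computation of the pairing to norm equations over subfields
of $\Q(\mu_n)$. For fixed $n$, dimension and field degree, this takes
expected polynomial time, given an oracle for factoring integers.
\end{abstract}

\maketitle

\section{Introduction}

An $n$-descent on an elliptic curve $E$ over a number field $K$ computes
the Selmer group $S^{(n)}(E/K)$. This is an extension of $\Sha(E/K)[n]$
by $E(K)/nE(K)$, and so bounds the rank of $E(K)$. To detect the
contribution of the Tate-Shafarevich group one uses the pairing
\[ \langle~,~\rangle_\CT : S^{(n)}(E/K) \times S^{(n)}(E/K) \to \Q/\Z \]
constructed by Cassels \cite{CaIV}, and extended to abelian varieties by
Tate. An element pairs trivially with all the others precisely when it
survives an $n^2$-descent.

The difficulty in evaluating the pairing is that its definition appeals
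to the vanishing of $H^3(K,\Gm)$. For $n=2$, Cassels \cite{Ca98} dealt
with this by solving conics over the fields $K(T)$ for $T \in E[2]$; see
also \cite{SS}. Donnelly \cite{D} needed only conics over $K$. Fisher
\cite[Theorem 3.1]{F} then showed that if two Selmer elements and their
sum are given as binary quartics, the pairing is a product of Hilbert
symbols with no further equations to solve.

Less is known beyond this case. Fisher and Newton \cite{FN} extended
Cassels' method to $n=3$, and in principle to odd primes $n$. They solve
a norm equation over $K(T)$, a field that varies with $E$ and typically
has degree $n^2-1$ over $K$. See \cite{vBF} for curves with a
$3$-isogeny, and \cite{Ftalk} for the connection with algorithms for
central simple algebras. For the $2$-Selmer group of a genus $2$
Jacobian there are methods of Yan \cite{Yan}, assuming rational
$2$-torsion, and of Fisher and Yan \cite{FY}, assuming a rational point
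on a twisted Kummer surface.

In this article we determine what becomes of the theorems of Donnelly
and Fisher for general $n$. Norm equations over the ground field always
suffice if it contains $\mu_n$, and they can be dispensed with only when
$n=2$. We also show that, for all abelian varieties and with no
assumption on roots of unity, the norm equations may be moved to a field
depending only on $n$. For example, the pairings on the $2$-, $4$- and
$8$-Selmer groups of any abelian variety over any number field can be
computed by solving conics over $\Q$. The idea is to write the class in
$H^3$ as a sum of symbols over as small a field as possible, and only
then to split it.

\section{Pairs of $n$-coverings}
\label{sec:pairs}

Fix $n \ge 2$. All our fields have characteristic $0$. Let $B/\Q$ be the
variety of non-singular Weierstrass equations $y^2 = x^3+a_4x+a_6$, and
$\cE \to B$ the universal curve. The linear system $|n \cdot 0|$ maps
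$\cE$ to $\PP^{n-1}$, and translation embeds $\cE[n]$ in $\PGL_n$. For
$E$ over a field $F$, a class $\xi \in H^1(F,E[n])$ twists
$E \to \PP^{n-1}$ to a map from an $n$-covering $C$ to a Brauer-Severi
variety; see \cite{CFOSS}. A {\em model} for $\xi$ is an identification
of this variety with $\PP^{n-1}$. For $n=2,3,4$ models are described by
binary quartics, ternary cubics and pairs of quadrics. A model exists if
$C(F) \not= \emptyset$. By the Hasse principle for Brauer-Severi
varieties, every Selmer element has a model.

Let $I$ be a subset of $(\Z/n\Z)^2$ containing $(1,0)$ and $(0,1)$. We
embed $\cE[n]^2$ in $\PGL_n^I \times B$ by
$(T_1,T_2) \mapsto (iT_1+jT_2)_{(i,j) \in I}$ and put
\[ Y_I = (\PGL_n^I \times B)/\cE[n]^2. \]
This is a smooth geometrically irreducible variety. A point of $Y_I(F)$
gives an elliptic curve $E$, classes $\xi_1,\xi_2 \in H^1(F,E[n])$, and
models for the $i\xi_1+j\xi_2$ with $(i,j) \in I$. Conversely
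$(E,\xi_1,\xi_2)$ comes from $Y_I(F)$ whenever these models exist. Since
we may rescale the Weierstrass equation and act by $\PGL_n(F)^I$, the
points giving this triple are then Zariski dense in a fibre of the
$j$-invariant map $Y_I \to {\mathbb A}^1$.

We write $C_1,C_2$ for the $n$-coverings determined by $\xi_1,\xi_2$,
and $\cC_1,\cC_2$ for the corresponding families over $Y_I$. When
$I = \{(1,0),(0,1)\}$ we abbreviate $Y_I$ to $Y$.

\section{Statement of results}
\label{sec:stat}

Let $m \ge 2$. For $a \in F^\times$ let $N_a$ be the norm from the
\'etale algebra $F[t]/(t^m-a)$ to $F$, viewed as a form in $m$
variables. Given $a,b,c \in F^\times$ we write $\Sigma_m(a,b,c)$ for the
system of equations
\begin{equation}
\label{system}
 b = d \, N_a(\alpha), \qquad a = N_d(\beta) N_c(\gamma)
\end{equation}
in unknowns $d \in F^\times$ and $\alpha,\beta,\gamma \in F^m$. We will
see that over a number field containing $\mu_m$ we can choose $\gamma$
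and $d$ by imposing local conditions. What remains is a pair of cyclic
norm equations. For $m=2$ these are conics.

\begin{Theorem}
\label{thm:formula}
Let $n \ge 3$. Over $\Q(\mu_n)$ there are
\begin{itemize}
\item a dense open subset $Y^\circ \subset Y$, and units $a_i,b_i,c_i$
on $Y^\circ$ for $1 \le i \le r$,
\item non-zero rational functions $f_j,g_j$ on $\cC_1 \times_Y Z$ for
$1 \le j \le r'$, where $Z \to Y^\circ$ is the variety of solutions to
the $r$ systems $\Sigma_n(a_i,b_i,c_i)$,
\end{itemize}
with the following property. Let $K \supset \Q(\mu_n)$ be a number
field, and let $y \in Y^\circ(K)$ represent
$\xi_1,\xi_2 \in S^{(n)}(E/K)$. Then $Z_y(K)$ is Zariski dense in the
fibre $Z_y$, and for all $s \in Z_y(K)$ outside a proper closed subset,
\begin{equation}
\label{formula}
 \langle \xi_1,\xi_2 \rangle_\CT = \prod_v \prod_{j=1}^{r'}
 \big(f_j(P_v,s),g_j(P_v,s)\big)_v.
\end{equation}
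Here $v$ runs over the places of $K$, $P_v \in C_1(K_v)$ is any point
avoiding the zeros and poles of the $f_j$ and $g_j$, and $(~,~)_v$ is
the Hilbert symbol with values in $\mu_n \cong \frac{1}{n}\Z/\Z$.
\end{Theorem}

For $n=2$ and $I = \{(1,0),(0,1),(1,1)\}$, Fisher's theorem is a formula
of this shape on $Y_I$ with $r=0$ and $r'=1$. For no other $n$ can we
take $r=0$. This remains so if we are given models for all combinations
of $\xi_1$ and $\xi_2$, may use local points on both curves, and may
replace the symbols by an arbitrary Brauer class.

\begin{Theorem}
\label{thm:no}
Let $n \ge 3$, let $I$ be arbitrary, and let $K_0$ be a number field.
There is no dense open subset $U \subset \cC_1 \times_{Y_I} \cC_2$ over
$K_0$ with a class $\cA \in \Br(U)$ such that
\begin{equation}
\label{univ}
 \langle \xi_1,\xi_2 \rangle_\CT = \sum_v \inv_v \cA(P_v)
\end{equation}
for all number fields $K \supset K_0$, all $y \in Y_I(K)$, and all
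adelic points $(P_v)$ of the fibre $U_y$.
\end{Theorem}

Now let $A$ be an abelian variety over any number field $K$. The pairing
respects primary decompositions, so we take $n$ to be a power of a prime
$p$. We put
\[ k_n = \Q(\mu_n) \text{ if $p$ is odd}, \qquad
   k_n = \Q(\cos(4\pi/n)) \text{ if $p=2$}. \]
In particular $k_2=k_4=k_8=\Q$. In what follows {\em bounded} means
bounded in terms of $n$ and $[K:\Q] \dim A$.

We suppose that $\xi \in S^{(n)}(A/K)$ and $\eta \in S^{(n)}(A^\vee/K)$
are given as cocycles on $\Gal(L/K)$, together with the action of this
group on $A[n^2]$, where $L \supset K(\mu_n,A[n^2])$ is a Galois
extension of $\Q$ of bounded degree. At the places $v$ that are
infinite, divide $p$, or are bad for $A$, we suppose that the local
solubility of $\xi$ is witnessed by a cocycle
$\tilde\xi_v \in Z^1(K_v,A[n^2])$ with $n\tilde\xi_v = \xi$ and with
trivial image in $H^1(K_v,A)$. This is the information provided by a
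local point on the covering.

\begin{Theorem}
\label{thm:alg}
From these data $\langle \xi,\eta \rangle_\CT$ can be computed by an
algorithm in which the only Diophantine equations to be solved are a
bounded number of systems $\Sigma_p(a,b,c)$ over $k_n$. For fixed $n$
and $[K:\Q]\dim A$, and given an oracle for factoring integers, the
algorithm runs in expected polynomial time.
\end{Theorem}

\begin{Remark}
(i) After a change of coordinates Theorem~\ref{thm:formula} covers all
but finitely many $j$-invariants. Its proof applies equally to any
irreducible subvariety of $Y$. So by Noetherian induction finitely many
such formulae cover all cases. \\
(ii) If $n$ is prime then the hypothesis $\mu_n \subset K$ is harmless,
since adjoining $\mu_n$ multiplies the pairing by a divisor of $n-1$. \\
(iii) The algorithm makes random choices, but its answer is always
correct. The running time does not rely on any Riemann hypothesis. No
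class groups or units are needed, except those of $k_n$. \\
(iv) The functions in Theorem~\ref{thm:formula} come from the norm
residue theorem, and unlike Fisher we do not write them down. The same
theorem enters Theorem~\ref{thm:alg} through a precomputation depending
only on $n$ and $[K:\Q]\dim A$. For elliptic curves and $n$ prime we
replace this step by explicit formulae in
Proposition~\ref{prop:explicit}. Our bounds are large, and we do not
claim that the algorithm is practical.
\end{Remark}

\section{The Cassels-Tate pairing}
\label{sec:ctp}

We use two of the definitions of the pairing. For their equivalence (up
to a sign convention) we refer to \cite{PS}.

Let $V$ be a smooth projective geometrically irreducible variety over
$F$, and $\Br_1(V)$ the kernel of $\Br(V) \to \Br(\overline V)$. The
Hochschild-Serre spectral sequence gives an exact sequence
\begin{equation}
\label{hs}
 \Br(F) \ra \Br_1(V) \ra H^1(F,\Pic \overline V)
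 \stackrel{\partial_V}{\ra} H^3(F,\Gm),
\end{equation}
functorial in $V$ and $F$. Up to sign, $\partial_V$ is the composite of
the connecting maps for
\begin{equation}
\label{twoext}
 0 \to \Fbar^\times \to \Fbar(V)^\times \to \Div \overline V \to
 \Pic \overline V \to 0.
\end{equation}
If $C_1$ is a torsor under $E$ then $\Br_1(C_1) = \Br(C_1)$ and
$H^1(F,\Pic \overline C_1) = H^1(F,E)/\langle [C_1] \rangle$. For
$[C_1],[C_2] \in \Sha(E/K)$ we have
\begin{equation}
\label{def1}
 \langle [C_1],[C_2] \rangle_\CT = \sum_v \inv_v \cA(P_v),
\end{equation}
where $\cA \in \Br(C_1)$ is any lift of $[C_2]$ and $P_v \in C_1(K_v)$.
If $\cA$ lifts $[C_2]$ at the generic point of a family, then by
spreading out, and base change for the Leray spectral sequence, it does
so at every point of a dense open subset of the base.

For the second definition let $\xi$ and $\eta$ be cocycles representing
elements of $S^{(n)}(A/K)$ and $S^{(n)}(A^\vee/K)$. Lift $\xi$ to a
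cochain $\tilde\xi$ with values in $A[n^2]$. Writing $\delta$ for the
coboundary map, and using the Weil pairing, we form
\[ z = \delta\tilde\xi \cup \eta \in Z^3(K,\mu_n). \]
For every $v$ choose $\tilde\xi_v$ as in Section~\ref{sec:stat}. Over
$K_v$ the cocycle $z$ is the coboundary of
$(\tilde\xi - \tilde\xi_v) \cup \eta$. Since $H^3(K,\mu_n)$ is detected
at the real places, $z = \delta\eps$ for some $\eps \in C^2(K,\mu_n)$.
Then
\begin{equation}
\label{def2}
 \langle \xi,\eta \rangle_\CT = \sum_v \inv_v
 \big( (\tilde\xi - \tilde\xi_v) \cup \eta - \eps \big).
\end{equation}
The pairing is unchanged if we replace $A$ by its Weil restriction to
$\Q$, and identify the Selmer groups by Shapiro's lemma \cite{MoS}. The
class of $z$ is then replaced by its corestriction.

We write $\{a_1,\ldots,a_r\} \in H^r(F,\mu_n^{\otimes r})$ for the cup
product of the Kummer classes of $a_1,\ldots,a_r \in F^\times$. The {\em
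norm residue theorem} implies that these {\em symbols} generate
$H^r(F,\mu_n^{\otimes r})$. We need the cases $r=2$, due to Merkurjev
and Suslin \cite{MS}, and $r=3$, due in general to Rost and Voevodsky
\cite{V}.

\section{Norm equations}
\label{sec:norm}

A solution to $\Sigma_m(a,b,c)$ gives, by the projection formula,
\begin{equation}
\label{divide}
\begin{aligned}
\{a,b,c\} &= \{a,N_a(\alpha),c\} + \{N_d(\beta),d,c\}
             + \{N_c(\gamma),d,c\} \\
 &= m \big( \cor\{a^{1/m},\alpha,c\} + \cor\{\beta,d^{1/m},c\}
             + \cor\{\gamma,d,c^{1/m}\} \big),
\end{aligned}
\end{equation}
where the corestrictions are from the three \'etale algebras involved.
In particular if $m=n$ then the symbol vanishes.

The global part of the next proof is the standard construction of an
element with prescribed Hilbert symbols; compare \cite[Exercise 2]{CF}
and \cite{Tate}.

\begin{Lemma}
\label{lem:solve}
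Let $F \supset \mu_m$ be a number field and $a,b,c \in F^\times$, with
$c$ positive at all real places. Then the solutions to $\Sigma_m(a,b,c)$
over $F$ are Zariski dense in the variety of solutions.
\end{Lemma}
\begin{proof}
We first find, for each place $v$, elements $x_v,d_v \in F_v^\times$
with
\begin{equation}
\label{local}
 (x_v,c)_v = 1, \qquad (a,d_v)_v = (x_v,d_v)_v = (a,b)_v.
\end{equation}
If $v$ is infinite take $x_v=a$ and $d_v=b$. If $v$ is finite we work in
each primary part of $F_v^\times/(F_v^\times)^m$ separately. This is a
free module of rank at least $2$ over some $\Z/p^e\Z$, and the Hilbert
symbol is a perfect pairing on it. Call an element primitive if it is
not a $p$th power. Write $a$ as a power of a primitive element $a_0$,
and pick a primitive $x_0$ with $(x_0,c)_v=1$. Since no group is a union
of two proper subgroups, there exists $d_0$ such that $(a_0,d_0)_v$ and
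$(x_0,d_0)_v$ both have order $p^e$. Let $d_v$ be a power of $d_0$ with
$(a_0,d_v)_v = (a_0,b)_v$, and $x_v$ a power of $x_0$ with
$(x_v,d_0)_v = (a,d_0)_v$. Then~\eqref{local} holds.

By weak approximation choose $\gamma$ so that $x = N_c(\gamma)$ is
non-zero, and lies in $x_v (F_v^\times)^m$ at the finitely many places
with $(a,b)_v \not= 1$. At all other places we redefine $x_v = x$ and
$d_v=1$.

Let $S$ be a finite set of places, including the infinite places, such
that $\OO_S$ is a principal ideal domain and
$m,a,b,x \in \OO_S^\times$. Let $F_S$ be generated by the $m$th roots
of all $S$-units, and let $F' = F(a^{1/m},x^{1/m})$. By class field
theory the product of the Hilbert symbols over $S$ gives an isomorphism
\[ \Big( \prod_{v \in S} F_v^\times/(F_v^\times)^m \Big) \Big/
 \OO_S^\times \cong \Hom(\OO_S^\times,\mu_m) = \Gal(F_S/F). \]
It sends a generator of a prime $\pp$ of $\OO_S$ to the Frobenius at
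$\pp$, up to inversion. By~\eqref{local} and the product formula for
$(a,b)$, it sends $(d_v)_{v \in S}$ into $\Gal(F_S/F')$. Choose primes
$\pp_i = \pi_i \OO_S$ whose Frobenius elements generate $\Gal(F_S/F')$.
Then some product $d$ of an $S$-unit and powers of the $\pi_i$ lies in
$d_v (F_v^\times)^m$ for all $v \in S$. We now have
\[ (a,d)_v = (x,d)_v = (a,b)_v \]
for every $v$. Indeed outside $S$ all three symbols are trivial, as the
$\pp_i$ split completely in $F'$. So the cyclic algebras $(a,b/d)$ and
$(d,a/x)$ are split over $F$, and we can solve~\eqref{system} for
$\alpha$ and $\beta$.

The permitted $\gamma$ are Zariski dense. We may also multiply $d$ by
any $m$th power, and $\alpha$ and $\beta$ by any elements of norm $1$.
Since the rational points on a torus are dense, this completes the
proof.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:formula}}
We work over $\Q(\mu_n)$ and identify $\mu_n$ with its tensor powers.
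Let $\cF$ be the function field of $Y$, and $(E,\xi_1,\xi_2)$ the triple
at the generic point. We have $H^1(\overline C_1,\mu_n) = E[n]$, and so
the spectral sequence with coefficients in $\mu_n$ gives an exact
sequence
\[ \ker\big( H^2(C_1,\mu_n) \to H^2(\overline C_1,\mu_n) \big) \ra
 H^1(\cF,E[n]) \ra H^3(\cF,\mu_n) \]
mapping to~\eqref{hs}. By the norm residue theorem the image of $\xi_2$
is a sum of symbols $\{a_i,b_i,c_i\}$. Let $Y^\circ$ be a dense open set
where their entries are units.

For given $d$ and $\gamma$ the solutions to~\eqref{system} form a torsor
under a torus. So $Z \to Y^\circ$ is smooth with geometrically
irreducible fibres. Over the function field of $Z$ our symbols vanish
by~\eqref{divide}. Over this field $[C_2]$ therefore lifts to some
$\cA \in \Br(C_1)[n]$. By the theorem of Merkurjev and Suslin, $\cA$ is
a sum of cyclic algebras $(f_j,g_j)$ over the function field of $C_1$.

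We spread out over a dense open subset of $Z$, and shrink $Y^\circ$ so
that this subset meets every fibre. Then~\eqref{formula}
is~\eqref{def1}, and the density statement is Lemma~\ref{lem:solve},
since $K$ has no real places.
\end{ProofOf}

\section{Two examples}
\label{sec:ex}

The proof of Theorem~\ref{thm:no} rests on two examples. The first
explains why $n=2$ is special. In this section and the next,
$\cF = K_0(Y_I)$.

\begin{Lemma}
\label{lem:tate}
At the generic point of $Y_I$, the class
$\partial_{C_1}[C_2] \in H^3(\cF,\Gm)$ has order divisible by
$n/\gcd(n,2)$.
\end{Lemma}
\begin{proof}
Let $F = {\mathbb C}((t))((s_1))((s_2))$, and let
$E = \Gm/q^\Z$ be the Tate curve over ${\mathbb C}((t))$ with
$q = t^{2n}$. Then $\tau = t^2$ defines a point $T$ of order $n$. Let
$\chi_1,\chi_2 \in H^1(F,\Z/n\Z)$ be the Kummer characters of $s_1,s_2$
and put $\xi_i = \chi_i T$.

Let $S \in E(F)$ be defined by $t^{1-n}$. The divisor
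$\sum_{j=0}^{n-1} (S+jT)$ has sum zero, and is invariant under
translation by $T$. Acting on its Riemann-Roch space lifts
$\langle T \rangle \to \PGL_n(F)$ to a homomorphism into $\GL_n(F)$. By
Hilbert's Theorem~90 every combination of $\xi_1$ and $\xi_2$ has a
model, and so we obtain a point of $Y_I(F)$. Now $j(E)$ is
transcendental over $K_0$, and $F$ has infinite transcendence degree.
After a generic rescaling and change of coordinates our point is
therefore given by an embedding $\cF \subset F$. So it suffices to
compute over $F$.

Pulling back~\eqref{twoext} along
$\Z/n\Z = \langle T \rangle \subset \Pic \overline C_1$ gives a class
$e$ in
\[ \operatorname{Ext}^2_{\Gal(\Fbar/F)}(\Z/n\Z,\Fbar^\times)
   = H^2(F,\mu_n) = \Br(F)[n], \]
the first equality holding because $\Fbar^\times$ is divisible. The
composite of the connecting maps is cup product with $\pm e$. So
$\partial_{C_1}[C_2] = \pm \chi_2 \cup e$, and $\pm e$ is the image of
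$T \in H^0(F,\Pic \overline C_1)$ in $\Br(F)$.

We identify $C_1$ with $E$ over $F(s_1^{1/n})$, so that a generator
$\sigma$ of the Galois group acts on $E(F)$ as translation by $T$. Let
$D = (T)-(0)$. Then $\pm e$ is the cyclic algebra $(\chi_1,Nf)$, where
$f$ has divisor $\sigma D - D$ and $N$ is the norm for
$\langle \sigma \rangle$. Let $\Theta$ be the theta function with simple
zeros on $q^\Z$ and $\Theta(qu) = -u^{-1}\Theta(u)$. Putting
$h(u) = \Theta(u)/\Theta(u/\tau)$ we may take $f(u) = h(u)/h(u/\tau)$.
Then
\[ Nf = \prod_{j=1}^n f(\tau^j u) = h(qu)/h(u) = \tau^{-1}. \]
Hence $\partial_{C_1}[C_2] = \pm 2\{s_1,s_2,t\}$. Finally
$\Gal(\Fbar/F) \cong \widehat\Z^3$, and $\{s_1,s_2,t\}$ has order $n$ in
$H^3(F,\Gm) \cong H^3(\widehat\Z^3,\Q/\Z) \cong \Q/\Z$.
\end{proof}

In the second example we make torsors locally soluble by extending the
field, as is done for instance in \cite{CS}, while keeping track of the
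pairing.

\begin{Lemma}
\label{lem:nonzero}
Let $E/K_0$ be an elliptic curve and $p$ a prime. There is a finite
extension $K'/K_0$ such that the pairing on $\Sha(E/K')[p]$ is non-zero.
\end{Lemma}
\begin{proof}
Let $K = K_0(E[p])$ and let $T_1,T_2$ be a basis for $E[p]$. Pick a
prime $w \nmid p$ of good reduction, and $\pi \in K$ of valuation $1$ at
$w$. Let $\chi$ be the Kummer character of $\pi$ of order $p$, and $C_i$
the torsor defined by $\chi T_i$. For a finite extension $F/K_w$ the
image of $E(F)$ in $H^1(F,E[p])$ is the unramified subgroup. So $[C_1]$
and $[C_2]$ are independent in $H^1(K_w,E)$, and each curve has an
$F$-point if and only if $p$ divides the ramification index of $F/K_w$.

Let $\cA \in \Br(C_1)$ lift $[C_2]$. It is not constant over $K_w$.
Lichtenbaum \cite{L} showed that the Brauer group of a curve over $K_w$
is dual to its Picard group, via evaluation. So there are effective
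divisors $D_w$ and $D'_w$ on $C_1/K_w$, of the same degree $N$, on which
$\cA$ takes different values. By the last paragraph $p \mid N$, and
$C_2$ is soluble over the residue field of each point of these divisors.

Let $S$ be a finite set of places, including $w$ and the infinite
places, outside which $C_1$ and $C_2$ are locally soluble and $\cA$
extends to a smooth proper model of $C_1$. Both curves are soluble over
$K(\pi^{1/p})$. Let $P$ be a closed point of $C_1$ with this residue
field, and put $D_v = (N/p)P$ for $v \in S \setminus \{w\}$. By
Krasner's lemma and weak approximation there is a field $K'/K$ of degree
$N$ whose completions above each $v \in S$ are the residue fields of the
points of $D_v$, counted with multiplicity. Then $C_1$ and $C_2$ are
everywhere locally soluble over $K'$, and by~\eqref{def1} their pairing
is $\sum_{v \in S} \inv_v \cA(D_v)$. Using $D'_w$ in place of $D_w$
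gives another field and a different value. One of the two values is
non-zero.
\end{proof}

\section{Formulae without norm equations}

We show that a formula as in Theorem~\ref{thm:no} would have to come
from the exact sequence~\eqref{hs}. We put
$X = \cC_1 \times_{Y_I} \cC_2$.

\begin{Lemma}
\label{lem:rational}
The variety $X \times_{Y_I} X$ is stably rational over $\Q$.
\end{Lemma}
\begin{proof}
Taking powers of $\cE$ over $B$, we have
$X = (\PGL_n^I \times \cE^2)/\cE[n]^2$. This is a $\PGL_n^I$-torsor over
$\cE^2/\cE[n]^2 \cong \cE^2$. It is generically trivial, since the
$n$-coverings defined by rational points have models. As $X \to Y_I$ is
a torsor under $\cE^2$, it follows that $X \times_{Y_I} X$ is birational
to $\PGL_n^I \times \cE^4$. Now $\cE^4 \times {\mathbb A}^3$
parametrises Weierstrass equations with coefficients
$a_1,a_2,a_3,a_4,a_6$, together with four points. Four general points of
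the plane impose independent linear conditions on these coefficients. So
this variety is rational.
\end{proof}

\begin{Proposition}
\label{prop:shape}
Suppose that $\cA \in \Br(U)$ satisfies~\eqref{univ}. Then, over $\cF$,
it is the pull back of a class in $\Br(C_1)$ that lifts $m[C_2]$ for
some $m \in \Z$.
\end{Proposition}
\begin{proof}
Let $\cA' = \pr_1^*\cA - \pr_2^*\cA$ on $U' = U \times_{Y_I} U$. Given
$(P,P') \in U'(K_0)$ and a place $v$, we apply~\eqref{univ} to the
adelic point $P$, and then to the same point with its $v$-component
changed to $P'$. This shows that $\inv_v \cA'(P,P') = 0$. By
Lemma~\ref{lem:rational}, $U'$ satisfies weak approximation. So by
continuity $\cA'$ vanishes at every local point of $U'$. Harari
\cite[Th\'eor\`eme 2.1.1]{H} showed that a class which ramifies on a
smooth compactification takes non-zero values at infinitely many places.
Therefore $\cA'$ is unramified, hence constant by
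Lemma~\ref{lem:rational}, and hence zero.

Let $V = C_1 \times C_2$ be the generic fibre of $X \to Y_I$, and
$\cF' = \cF(V)$. We have shown that $\cA$ becomes constant when we
extend scalars from $\cF$ to $\cF'$. This extension is regular, so it
kills no residues, and no classes in $\Br(\overline V)$. Therefore
$\cA \in \Br_1(V)$, and its image
$\theta \in H^1(\cF,\Pic \overline V)$ vanishes over $\cF'$.

Since $E$ has no complex multiplication, the N\'eron-Severi group of
$\overline V$ is the group of symmetric $2 \times 2$ integer matrices,
with trivial Galois action. Thus $H^1(\cF,\Pic \overline V)$ is the
quotient of $H^1(\cF,E)^2$ by the images of $([C_1],[C_2])$ under these
matrices. The same holds over $\cF'$, where $[C_1]=[C_2]=0$. So $\theta$
is represented by a pair of torsors under $E$, each with an
$\cF'$-point. A rational map from $V$ to such a torsor is a morphism,
equivariant for some homomorphism $E^2 \to E$. Each torsor is therefore
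an integer combination of $[C_1]$ and $[C_2]$. Subtracting a symmetric
matrix, we may suppose that $\theta = (m[C_2],0)$.

This is the pull back of $m[C_2] \in H^1(\cF,\Pic \overline C_1)$. By
functoriality of~\eqref{hs} we have
$\partial_{C_1}(m[C_2]) = \partial_V(\theta) = 0$. So $m[C_2]$ lifts to
$\Br(C_1)$, and the pull back of this lift differs from $\cA$ by a
constant, which we absorb into the lift.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:no}}
Suppose that $\cA$ exists, and let $m$ be as in
Proposition~\ref{prop:shape}. Since $n \ge 3$ there is a prime $p$
dividing $n/\gcd(n,2)$. By Lemma~\ref{lem:tate} we have $p \mid m$.

We spread out over a dense open set $Y' \subset Y_I$, shrinking $U$ if
necessary, with $U \to Y'$ surjective. If $y \in Y'(K)$ represents a
pair of Selmer elements then $U_y$ has adelic points.
Comparing~\eqref{univ} and~\eqref{def1} gives
\[ (m-1) \langle \xi_1,\xi_2 \rangle_\CT = 0. \]
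Choose $E/K_0$ with $j(E)$ in the image of $Y'$. By
Lemma~\ref{lem:nonzero} there are $\xi_1,\xi_2 \in S^{(n)}(E/K')$ whose
pairing has order $p$. By the density noted in Section~\ref{sec:pairs}
they are represented by a point of $Y'(K')$. So $p \mid m-1$, which is a
contradiction.
\end{ProofOf}

\section{Corestrictions of symbols}
\label{sec:cor}

We turn to Theorem~\ref{thm:alg}. To use~\eqref{def2} it is enough to
find a finite Galois extension $\Omega/K$ of bounded degree such that
$z$ vanishes in $H^3(\Gal(\Omega/K),\mu_n)$. Then $\eps$ is found by
solving a system of linear equations over $\Z/n\Z$ of bounded size. We
must therefore keep track of the fields over which our identities hold.

By an {\em algebraic step} we mean an arithmetic operation, factoring a
polynomial of bounded degree, or adjoining its roots. We say an identity
is {\em effective} if in a bounded number of algebraic steps we
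construct its terms, and a Galois number field $\Omega$ such that it
holds in the cohomology of the finite group $\Gal(\Omega/F)$. It is
understood that $\Omega$ contains $\mu_n$ and the $n$th roots of the
entries of all symbols used. \'Etale algebras are treated one factor at
a time. Inflation is injective on $H^1$, and commutes with cup products,
connecting maps and corestriction. So multilinearity, skew symmetry, the
projection formula and the rule $\cor\{a\} = \{Na\}$ are effective. In
particular so is~\eqref{divide}.

\begin{Lemma}
\label{lem:steinberg}
The identities $\{x,1-x\}=0$ and $\{x,x\} = \{x,-1\}$ are effective.
\end{Lemma}
\begin{proof}
Let $F' = F[t]/(t^n-x)$. For $e \in \{0,1\}$ we have
$N_{F'/F}(e-t) = e-x$. After adjoining the $n$th roots of the conjugates
of $e-t$ we obtain $\{x,e-x\} = \cor\{t^n,e-t\} = 0$.
\end{proof}

The next lemma is the Euclidean algorithm of Rosset and Tate \cite{RT},
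based on the reciprocity law of Bass and Tate \cite{BT}. We give a proof
that shows it is effective.

\begin{Lemma}
\label{lem:euclid}
Let $F_0/F$ have bounded degree. The corestriction of a symbol of length
at most $3$ over $F_0$ is effectively a sum of a bounded number of
symbols over $F$.
\end{Lemma}
\begin{proof}
We use induction on the degree. We may assume that $F_0 = F(\theta_0)$
is a field, where $\theta_0$ has minimal polynomial $f_0$. Write each
entry of the symbol as a polynomial in $\theta_0$ of degree less than
$\deg f_0$, and factor it. Repeated factors are removed by
Lemma~\ref{lem:steinberg}, and constant factors by the projection
formula. This reduces us to $\{f_1(\theta_0),\ldots,f_r(\theta_0)\}$
where $f_1,\ldots,f_r$ are distinct monic irreducible polynomials of
degree less than $\deg f_0$. The cases $r \le 1$ are clear.

Let $F_i = F[t]/(f_i) = F(\theta_i)$. In
$R = F_0 \otimes \cdots \otimes F_r$ the elements $\theta_i-\theta_j$
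for $i \not= j$ are units. Let $e_{ij}$ be their Kummer classes.
Applying Lemma~\ref{lem:steinberg} with
$x = (\theta_0-\theta_1)/(\theta_0-\theta_2)$ gives
$(e_{01}-e_{02})(e_{12}-e_{02}) = 0$, and hence
\begin{equation}
\label{three}
 e_{01}e_{02} = e_{01}e_{12} - e_{02}e_{21}.
\end{equation}
If $r=3$ we multiply by $e_{03}$, and use~\eqref{three} with the indices
$(0,1,2)$ replaced by $(0,1,3)$, $(0,2,3)$ and $(3,1,2)$. This gives
\begin{equation}
\label{four}
 e_{01}e_{02}e_{03} = e_{01}e_{12}e_{13} - e_{02}e_{21}e_{23}
   + e_{03}e_{31}e_{32}.
\end{equation}
In each term of~\eqref{three} or~\eqref{four} one index $i$ is common to
all the factors. We corestrict that term from $R$ to $F$ by way of
$F_i$. The norm of $\theta_i-\theta_j$ from $F_i \otimes F_j$ to $F_i$
is $f_j(\theta_i)$. So by the projection formula
\[ \cor_{F_0/F} \{f_1,\ldots,f_r\}(\theta_0) = \sum_{i=1}^r (-1)^{i-1}
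 \cor_{F_i/F} \{ f_0^*,f_1,\ldots,\widehat{f_i},\ldots,f_r\}(\theta_i) \]
where $f_0^* = (-1)^{\deg f_0} f_0$. The induction hypothesis applies to
the right hand side.
\end{proof}

\section{Splitting the $3$-cocycle}
\label{sec:split}

From now on $n$ is a power of $p$ and $k = k_n$. The Galois action on
$W = \Hom(\mu_n^{\otimes 3},\mu_n)$ is by the inverse square of the
cyclotomic character, and so factors through $\Gamma = \Gal(k/\Q)$. We
fix a generator of $W$, and use it to view symbols of length $3$ over
extensions of $k$ as classes with coefficients in $\mu_n$. The following
lemma is a variant of results of Kahn \cite{Kahn}.

\begin{Lemma}
\label{lem:kahn}
Let $\cF$ be a field linearly disjoint from $\Q(\mu_n)$. Every element
of $H^3(\cF,\mu_n)$ is the corestriction of a sum of symbols over
$\cF k$.
\end{Lemma}
\begin{proof}
The group $\Gamma$ is cyclic, say of order $e$. It has a generator
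$\sigma$ acting on $W$ as multiplication by some $u \in \Z_p^\times$
with $u^e - 1 \in n\Z_p^\times$. Indeed for $p$ odd take $u = g^{-2}$
where $g$ topologically generates $\Z_p^\times$. For $p=2$ and $n \ge 8$
we have $e = n/8$ and take $u = 5^{-2}$. For $n=2,4$ take $u = 1+n$. So
there is an exact sequence
\[ 0 \ra \Z_p[\Gamma] \stackrel{\sigma-u}{\ra} \Z_p[\Gamma] \ra W
 \ra 0. \]
We tensor with $\Z_p(3)$ and take continuous cohomology, as in
\cite{Tate}. By Shapiro's lemma we obtain an exact sequence
\[ H^3(\cF k,\Z_p(3)) \ra H^3(\cF,\mu_n) \ra H^4(\cF k,\Z_p(3)) \]
whose first map is reduction mod $n$ followed by corestriction. The
group $H^3(\cF k,\mu_p^{\otimes 3})$ is generated by symbols, and these
lift to $H^3(\cF k,\Z_p(3))$. Hence $H^4(\cF k,\Z_p(3))$ is torsion
free, and the first map is surjective. We finish by applying the norm
residue theorem mod $n$.
\end{proof}

\begin{Proposition}
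\label{prop:symbols}
Let $L \supset \mu_n$ be a Galois extension of $\Q$ of bounded degree,
with group $G$. Every $z \in H^3(G,\mu_n)$ is effectively the
corestriction of a sum of a bounded number of symbols over $k$.
\end{Proposition}
\begin{proof}
We specialise a generic $G$-extension. Let $G$ act on
$\Q(\mu_n)(t_g : g \in G)$ by its given action on $\mu_n$ and by
$g' t_g = t_{g'g}$. Let $\cF$ be the fixed field. By
Lemma~\ref{lem:kahn} we have
\begin{equation}
\label{generic}
 z = \cor_{\cF k/\cF} \sum_i \{a_i,b_i,c_i\}
\end{equation}
in $H^3(\cF,\mu_n)$, and therefore in $H^3(\Gal(\cM/\cF),\mu_n)$ for
some finite Galois extension $\cM/\cF$ containing $\mu_n$ and the $t_g$.
Choose a non-zero $G$-invariant polynomial $h$, divisible by the
$t_g - t_{g'}$ for $g \not= g'$, such that the $a_i,b_i,c_i$ are units
in $R = \Q(\mu_n)[(t_g),1/h]$, and the integral closure $R'$ of $R$ in
$\cM$ is \'etale over $R^G$.

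All this depends only on the abstract group $G$, its action on $\mu_n$,
and $z$. There are boundedly many possibilities, so we may treat these
data as precomputed. (They can be found by a search, since any proposed
identity~\eqref{generic} in a given $\cM$ can be checked by linear
algebra.)

For $\theta \in L$, the value $h((g\theta)_g)$ is a non-zero polynomial
in the coordinates of $\theta$ with respect to a basis for $L$. So it is
non-zero for some $\theta$ with bounded integer coordinates. Then
$t_g \mapsto g\theta$ defines a $G$-equivariant surjection $R \to L$.
Extend it to $R' \to \overline\Q$, with image $\Omega$. This identifies
$\Gal(\Omega/\Q)$ with a decomposition subgroup of $\Gal(\cM/\cF)$,
compatibly with the maps onto $G$. We restrict~\eqref{generic} to this
subgroup. The symbols restrict to their specialisations, which have
entries in $k$. Restriction commutes with the corestriction since the
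subgroup maps onto $\Gamma$.
\end{proof}

For elliptic curves and $n$ prime we can be explicit.

\begin{Proposition}
\label{prop:explicit}
If $A=E$ is an elliptic curve and $n=p$, then the conclusion of
Proposition~\ref{prop:symbols} for $\cor_{K/\Q}(z)$, with $z$ as in
Section~\ref{sec:ctp}, holds without any precomputation or use of the
norm residue theorem.
\end{Proposition}
\begin{proof}
The class of $z$ is $\partial\xi \cup \eta$, where $\partial$ is the
connecting map for $0 \to E[p] \to E[p^2] \to E[p] \to 0$. Let
$F' = K(E[p])$ and let $F$ be the fixed field of a Sylow $p$-subgroup of
$\Gal(F'/K)$. Then $[F':F]$ divides $p$, and $F$ contains a primitive
$p$th root of unity $\zeta$, which we use to identify $\mu_p$ with
$\Z/p\Z$. Since $[F:K]$ is prime to $p$, the class $z$ is a multiple of
the corestriction of its restriction to $F$. By Lemma~\ref{lem:euclid}
it suffices to write this restriction in terms of symbols over $F$ and
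corestrictions of symbols over $F'$.

First consider classes $\{a\}S$ and $\{b\}T$, over a field where $\zeta$
and $S,T \in E[p]$ are rational. Let $p\tilde S = S$, and let $\kappa$
be the cyclotomic character. A choice of $a^{1/p^2}$ lifts $\{a\}$ to a
map $\alpha$ with values in $\Z/p^2\Z$ satisfying
$\alpha(gh) = \alpha(g) + \kappa(g)\alpha(h)$. The coboundary of
$\alpha \tilde S$ is
$(g,h) \mapsto \alpha(h)(g\tilde S - \kappa(g)\tilde S)$. Therefore
\begin{equation}
\label{triple}
 \partial(\{a\}S) \cup \{b\}T = \{\rho,a,b\},
\end{equation}
where $\rho$ is a Kummer generator for the character
$g \mapsto e_p(g\tilde S - \kappa(g)\tilde S,T)$. By bilinearity this
deals with any pair of classes over $F'$.

Now suppose $F' \not= F$. Choose a basis for $E[p]$ with $gT_1 = T_1$
and $gT_2 = T_2 + \chi(g)T_1$, where $\chi$ cuts out $F'/F$. Writing
$\xi = \lambda T_1 + \nu T_2$, the cocycle condition says that $\nu$ is
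a character and $\lambda(gh) = \lambda(g)+\lambda(h)+\chi(g)\nu(h)$. By
Lagrange resolvents we find non-zero $y_1,y_2$ with
$hy_1 = \zeta^{\lambda(h)}y_1$ for $h \in \ker\chi$, and
$gy_2 = \zeta^{\nu(g)}y_2$ for all $g$. The cocycle condition shows that
$u_j = \zeta^{\chi(g)\nu(g)-\lambda(g)} gy_1$ depends only on
$j = \chi(g)$, and that for all $g$ and $j$
\[ g u_j = \zeta^{\lambda(g) - (j+\chi(g))\nu(g)} u_{j+\chi(g)}. \]
So the elements $y_2u_{j+1}/u_j$ are permuted cyclically. In particular
$a' = y_2u_1/u_0$ belongs to $F'$ and has norm $y_2^p$. It follows that
$\xi - \cor_{F'/F}(\{a'\}T_2)$ has trivial image in
$H^1(F,E[p]/\langle T_1 \rangle)$. Hence
\[ \xi = \{a\}T_1 + \cor_{F'/F}(\{a'\}T_2), \]
where $a \in F^\times$ is found by another resolvent. We do the same for
$\eta$. By the projection formula $\partial\xi \cup \eta$ is the sum of
a class~\eqref{triple} over $F$ with $S=T=T_1$, and corestrictions of
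such classes over $F'$.
\end{proof}

\begin{Proposition}
\label{prop:split}
Let $z$ be as in Proposition~\ref{prop:symbols}, and suppose it vanishes
in $H^3(\Q,\mu_n)$. After solving a bounded number of soluble systems
$\Sigma_p(a,b,c)$ over $k$, the identity $z=0$ is effective.
\end{Proposition}
\begin{proof}
Fix a finite set $\Lambda \subset k^\times$ representing all sign
patterns at the real places. If $p$ is odd take $\Lambda = \{1\}$. Given
$a,b,c \in k^\times$, let $a',b',c' \in \Lambda$ have the same signs.
Then
\[ \{a,b,c\} = \{a',b',c'\} + \{a/a',b',c'\} + \{a,b/b',c'\}
 + \{a,b,c/c'\}. \]
Each of the last three symbols has a totally positive entry, which we
move to the third position. Lemma~\ref{lem:solve} then applies with
$m=p$. By~\eqref{divide} and Lemma~\ref{lem:euclid}, $\{a,b,c\}$ is
effectively $\{a',b',c'\}$ plus $p$ times a sum of a bounded number of
symbols over $k$.

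We start from Proposition~\ref{prop:symbols} and apply this $\log_p n$
times. As $n$ kills all our classes, $z$ is effectively the
corestriction of a $\Z/n\Z$-linear combination of symbols with entries
in $\Lambda$. Such corestrictions form a finite list, depending only on
$n$. So there is a fixed number field that splits all those in the list
that vanish in $H^3(\Q,\mu_n)$. We adjoin this field.
\end{proof}

\section{Computing the pairing}

It remains to bound the running time. We use the standard polynomial
time algorithms (randomised where necessary) for arithmetic and
factoring polynomials over number fields and local fields of bounded
degree. In the fixed field $k$, lattice reduction gives generators for
principal ideals and $S$-units in polynomial time.

\begin{Lemma}
\label{lem:time}
With an oracle for factoring integers, the systems in
Proposition~\ref{prop:split} may be chosen and solved in expected
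polynomial time, with solutions of polynomial size.
\end{Lemma}
\begin{proof}
We follow the proof of Lemma~\ref{lem:solve} with $F=k$ and $m=p$. After
factoring $a,b,c$, we find the $d_v$ and $\gamma$ by local computations
and the Chinese remainder theorem. Once the primes $\pp_i$ are known,
$d$ is found by linear algebra mod $p$. Ivanyos, R\'onyai and Schicho
\cite{IRS} show that for fixed $k$ and $p$, an algebra isomorphic to
$\operatorname{Mat}_p(k)$ can be explicitly trivialised in polynomial
time, with oracles for factoring integers and polynomials over finite
fields. Applying this to $(a,b/d)$ and $(d,a/x)$ gives $\alpha$ and
$\beta$, by the Skolem-Noether theorem and linear algebra.

To find the $\pp_i$ we test the primes above random rational primes less
than some $X$. If the Frobenius elements found so far generate a proper
subgroup of $\Gal(F_S/F')$, then they fix some $F'' \subset F_S$ of
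degree $p$ over $F'$. Any prime that splits completely in $F'$ but not
in $F''$ enlarges the subgroup, and at most $|S|$ enlargements are
needed. So it suffices to show that such primes make up a proportion
bounded away from $0$, for some $X$ with $\log X$ polynomial in the
input size.

We write $\Delta_M$ for the absolute discriminant of a number field
$M \not= \Q$. Its zeta function has at most one zero, counted with
multiplicity, in the interval $[1-1/(4\log\Delta_M),1)$. We call such a
zero exceptional. The extension $F''/k$ is abelian of degree at most
$p^3$, and $\log\Delta_{F''}$ is polynomially bounded. By \cite[Theorems
1.3 and 9.2]{LO} there are constants $c_1,c_2>0$ such that for
$\log X \ge c_1(\log\Delta_{F''})^2$ and $\sigma \in \Gal(F''/k)$,
\[ [F'':k] \sum_{N\pp \le X,\ \operatorname{Frob}_\pp = \sigma}
 \log N\pp = X - \psi(\sigma)\frac{X^{\beta_0}}{\beta_0}
 + O\big(Xe^{-c_2\sqrt{\log X}}\big). \]
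The middle term occurs only if $F''$ has an exceptional zero $\beta_0$,
and then $\psi$ is the character with $L(\beta_0,\psi)=0$. It satisfies
$\psi^2=1$. We take $1 \not= \sigma \in \Gal(F''/F')$. If $\psi=1$ the
middle term is negligible, as $k$ is fixed. If $\psi(\sigma)=-1$ it is
positive. The only remaining case is where $p=2$ and $\psi$ is the
quadratic character of $a$, $x$ or $ax$.

We avoid this case as follows. Fix $r_1,r_2,r_3 \in k^\times$, distinct
modulo squares, and note that $\{a,b,c\} = \{ar_i,b,c\} - \{r_i,b,c\}$.
For each of the six symbols on the right make three choices of $x$,
distinct modulo squares. This is done by prescribing the local norm $x$
at two further finite places. Let $M/k$ be generated by the square roots
of the six first entries and all these choices of $x$. It has bounded
degree, and $\log\Delta_M$ is polynomially bounded. At most one
non-trivial square class $u$ has a character accounting for an
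exceptional zero of $M$. For some $i$ neither $r_i$ nor $ar_i$ lies in
the class $u$. For each of these two first entries $a'$, one of the
three choices of $x$ then has $u \notin \{a',x,a'x\}$. For such choices
the remaining case has $\beta_0 \le 1-1/(4\log\Delta_M)$, and the middle
term is negligible once $\log X$ is a large multiple of $\log\Delta_M$.
We run all eighteen searches in parallel, and stop when both symbols for
some $i$ have been dealt with.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:alg}}
By Weil restriction we may assume $K=\Q$. We choose $\tilde\xi$ to
factor through $\Gal(L/\Q)$, so that $z$ does too. By
Proposition~\ref{prop:split} we construct a field $\Omega$ of bounded
degree such that $z$ is a coboundary on $\Gal(\Omega/\Q)$. This takes a
bounded number of steps. Each runs in expected polynomial time and has
output of polynomial size, by Lemma~\ref{lem:time}. We then solve for
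$\eps$ by linear algebra, and evaluate~\eqref{def2}.

At a prime $v \not= p$ of good reduction the cocycle $\xi$ is
unramified. We take $\tilde\xi_v$ to be unramified too, by lifting the
value of $\xi$ at Frobenius. If $v$ is also unramified in $\Omega$, the
local $2$-cocycle is inflated from $\widehat\Z$ and contributes nothing.
The primes that remain are found by factoring a discriminant.

At each remaining prime $v$ we have a $2$-cocycle on $\Gal(M/\Q_v)$,
with values in $\mu_n$, for some $M \supset \mu_n$ of bounded degree.
Enlarge $M$ to contain $v^{1/n}$ and the unramified extension of degree
$n$. Then the standard cup product with invariant $1/n$ is defined on
this group. Let $M'$ be the maximal abelian extension of $M$ of exponent
$n$, which again has bounded degree. By the inflation-restriction
sequence, a class in $H^2(\Gal(M/\Q_v),\mu_n)$ that vanishes in
$\Br(\Q_v)$ already vanishes on $\Gal(M'/\Q_v)$. So the invariant is
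found by comparing with multiples of the standard class, using linear
algebra on this finite group. The real place is immediate.
\end{ProofOf}

\end{document}
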